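\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\atom}{\mathit{atom}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\Heavy}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Power and Limits of Logic Programs\\ with Dynamic Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Delay declarations} suspend a call until its arguments are sufficiently
instantiated. They are the declarative alternative to tests such as
\texttt{var/1}, and the classical way of programming constraints in logic. We
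determine which constraint solvers they can implement efficiently. A finite
constraint language over a finite domain has a polynomial solver of this kind
if and only if it has bounded width. For every other language, solving
instances with $n$ variables costs $2^{n^{\Omega(1)}}$, whatever the clauses,
the delay declarations and the selection rule. This holds in particular for
linear equations modulo a prime, and the same bound holds over the rationals.
In contrast, every tractable language has a polynomial solver that uses
\texttt{var/1}, and also a simply-moded one that runs under input-consuming
scheduling. Delay declarations are thus exponentially weaker than both
mechanisms. All bounds are unconditional.
\end{abstract}

\section{Introduction}

\subsection{Background}

Kowalski's thesis~\cite{K79} is that an algorithm can be given as a logic
component, which says what is to be computed, and a control component, which
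makes the computation efficient. \emph{Dynamic scheduling} is the main attempt
to supply strong control without spoiling the logic. The program remains a set
of definite clauses, and \emph{delay declarations}~\cite{Na86} say how long each
atom has to wait before it may be selected. The competing approach is to inspect
the state of the computation with built-ins such as \texttt{var/1}.

Bossi, Etalle, Rossi and Smaus~\cite{BERS01} make the case for the first
approach. They show that, for a large class of simply-moded programs, delay
declarations correspond exactly to \emph{input-consuming}
derivations~\cite{S99}, and they give these derivations a model-theoretic
semantics and an exact termination criterion. This leaves a basic question. Is
anything lost by keeping to declarative control, or can every efficient use of
\texttt{var/1} be replaced by suitable clauses and delay declarations?

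The natural place to ask is the test-and-generate paradigm, from which
constraint logic programming grew. Consider the program \texttt{XOR}
\begin{verbatim}
   xor(0,0,0).   xor(0,1,1).   xor(1,0,1).   xor(1,1,0).
\end{verbatim}
and delay each atom until two of its arguments are non-variable. A conjunction
of such atoms is a system of linear equations modulo~2, and the program
propagates values through it. It does not always notice an inconsistency: the
query \texttt{xor(X,Y,0), xor(X,Y,1)} deadlocks. Adding a generator for the
variables repairs this, at the price of an exponential search. Gaussian
elimination needs only polynomial time, so one would like to program that
instead.

If all equations are handed over in one ground list, this is easy. But a
constraint solver receives its constraints as \emph{separate atoms}, posted by
different parts of a program, and it is never told that the last one has
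arrived. With \texttt{var/1} the atoms can collect themselves in a shared open
list. Without it, the programmer still has a Turing-complete language, with
arbitrary terms, processes created at runtime, streams, circular data flow and
backtracking. We prove that none of this helps.

\subsection{Contributions}

We obtain four results.

First, we show that every logic program with delay declarations that solves
linear equations has cost $2^{n^{\Omega(1)}}$ (Theorem~\ref{thm:lower}). The
program may depend on the number $n$ of variables and may use arbitrary
built-ins on ground terms. It may be run with the best selection rule for each
query. On a satisfiable query it is charged for a single derivation only.

Second, we characterise what dynamic scheduling can do
(Theorem~\ref{thm:dichotomy}). Over a finite domain, polynomial solvers exist
exactly for the languages of \emph{bounded width}, that is, those decided by
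local consistency. For these, \texttt{nonvar} declarations suffice and no search
is needed. For all others the cost is exponential.

Third, we show that the lower bound is a price paid for delay declarations.
Every tractable language has a polynomial solver with \texttt{var/1}, and a
simply-moded one under input-consuming scheduling (Theorem~\ref{thm:impure}).
Consequently the correspondence of~\cite{BERS01} cannot be extended to all
simply-moded programs by a transformation that preserves finite failure and
efficiency.

Finally, the proof gives a general method for extracting a monotone circuit from
a logic program (Theorem~\ref{thm:circuit}). Propagation through a \emph{fixed}
network of clauses is known to be a monotone circuit~\cite{BKNW09}. A logic
program builds its network at runtime, and the networks built for different
queries can together be exponentially large. Indeed, some programs refute every
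inconsistent system in polynomial time (Example~\ref{ex:one-sided}). We
therefore keep only those resolution steps that occur frequently on satisfiable
queries, and use small-set expansion in the Boolean cube to show that the others
can be ignored.

Section~\ref{sec:prel} fixes the terminology, and Section~\ref{sec:prop}
collects the properties of derivations that we need. Section~\ref{sec:circuit}
turns solvers into circuits. Section~\ref{sec:linear} applies this to linear
equations, and Section~\ref{sec:char} derives the characterisation.
Section~\ref{sec:other} treats the other control mechanisms.
Section~\ref{sec:concl} discusses related work and concludes.

\section{Preliminaries}\label{sec:prel}

We use the standard notions of logic programming as in~\cite{Apt97}. The
\emph{size} of a query or clause is the number of its atoms plus the number of
nodes and edges of its term graph, in which equal subterms are shared.
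Logarithms are to base~2.

A \emph{monotone circuit} has binary $\wedge$- and $\vee$-gates and the
constants $0$ and $1$. Its size is its number of gates. We identify an input
with the set of its true bits.

\subsection{Delay Declarations}

A \emph{program} is a set of definite clauses together with a declaration
\[
\mathtt{delay}\ \ p(\mathtt{X}_1,\ldots,\mathtt{X}_k)\ \ \mathtt{until}\ \ \mathit{Cond}
\]
for each predicate $p$. The condition is built with $\wedge$ and $\vee$ from
\texttt{true}, which is the default, and from four kinds of tests:
$\mathtt{nonvar}(\mathtt{X}_i)$; $\mathtt{ground}(\mathtt{X}_i)$; $\mathtt{X}_i$
and $\mathtt{X}_j$ are identical; $\mathtt{X}_i$ and $\mathtt{X}_j$ are not
unifiable. This covers the usual \texttt{block}, \texttt{freeze} and
\texttt{when} constructs. An atom is \emph{selectable} if its arguments satisfy
the condition. Every instance of a selectable atom is selectable.

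Until Section~\ref{sec:other}, derivations and SLD-trees select only selectable
atoms. We put no other restriction on the selection rule. A derivation is
\emph{terminal} if its last query has no selectable atom, so that it ends in
success or in deadlock. A finite SLD-tree is \emph{finitely failed} if each leaf
has a selected atom that unifies with no clause head.

Programs may be infinite. As in~\cite{BERS01}, a built-in can then be regarded
as a set of facts, delayed until its inputs are ground. In this way we include
arithmetic, negation of ground atoms, and any other function on ground terms.

\subsection{Constraint Languages}

A \emph{constraint language} $\Gamma$ is a finite set of relations on a
non-empty domain $D$. For a given $n$, let $\Con$ be the set of all
\emph{constraints} $R(x_{i_1},\ldots,x_{i_k})$ with $R\in\Gamma$ and
$i_1,\ldots,i_k\le n$. An \emph{instance} is a set $\Phi\subseteq\Con$. It is
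\emph{satisfiable} if some assignment of values in $D$ satisfies all its
members. For a field $\F$, the language $\Lin(\F)$ consists of the relations
$x+y=z$ and $x=1$ on $\F$.

The language $\Gamma$ has \emph{bounded width} if there is a Datalog program
that derives the atom $\mathit{goal}$ from an instance, read as a set of facts,
exactly when the instance is unsatisfiable~\cite{FV98}. Horn clauses and 2-SAT
are examples.

A relation is \emph{pp-definable} in $\Gamma$ if it is defined by an
existentially quantified conjunction of constraints and equalities. We say that
$\Gamma$ \emph{pp-constructs} $\Lin(\F)$ if, for some $k$, there are
pp-definable relations $\mathit{Add}\subseteq D^{3k}$ and
$\mathit{One}\subseteq D^k$ such that the structures
$(D^k;\mathit{Add},\mathit{One})$ and $\Lin(\F)$ have homomorphisms to each
other. Clearly $\Lin(\F)$ pp-constructs itself. We need the bounded width
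theorem of Barto and Kozik~\cite{BK14}, in the form given
in~\cite[Theorem~47]{BKW17}.

\begin{theorem}\label{thm:bk}
A constraint language over a finite domain that does not have bounded width
pp-constructs $\Lin(\mathbb{Z}_p)$ for some prime $p$.
\end{theorem}

\subsection{Solvers}

The next definition asks as little as possible of a solver, since we want to
prove lower bounds.

\begin{definition}\label{def:solver}
Fix $\Gamma$ and $n$. Let $P$ be a program, $I$ a query, and $A_\gamma$ an atom
for each $\gamma\in\Con$. The query and the atoms may share variables in any
way. For an instance $\Phi$, let $Q_\Phi$ consist of the atoms $A_\gamma$ with
$\gamma\in\Phi$, followed by $I$. These data form a \emph{solver of cost at most
$s$}, where $s\ge2$ is an integer, if the following hold.
\begin{itemize}
\item[(S0)] The query $Q_{\Con}$ has size at most $s$, each delay condition has
length at most $s$, and each selectable atom unifies with the heads of at most
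$s$ clauses.
\item[(S1)] If $\Phi$ is unsatisfiable, then $Q_\Phi$ has a finitely failed
SLD-tree with at most $s$ nodes.
\item[(S2)] If $\Phi$ is satisfiable, then $Q_\Phi$ has a terminal derivation in
which the sizes of the input clauses add up to at most $s$.
\end{itemize}
\end{definition}

Suppose that a finite program, run with any scheduler and any search strategy,
fails within $t$ resolution steps on the unsatisfiable instances and returns a
first, possibly conditional, answer within $t$ steps on the satisfiable ones.
Then its cost is polynomial in $t$ and in the sizes of $P$ and $Q_{\Con}$.

\begin{example}
In the interface of \texttt{XOR}, the atom $A_\gamma$ is the constraint itself,
written with logic variables. The query $I$ may first bind these variables to
arbitrary data structures, start auxiliary processes, or contain a generator.
Alternatively, $A_\gamma$ may be $\mathtt{post}(\gamma,\mathtt{S})$ with a
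shared store \texttt{S}.

A propagator for one fixed linear system is also covered, if it has to fail
whenever the values given to some variables cannot be extended to a solution.
Following~\cite{GK14}, take the system of all equations $\gamma\in\Con$, add to
each its own slack variable, and let $A_\gamma$ bind that variable to $0$.
\end{example}

\section{Properties of Derivations}\label{sec:prop}

We have to compare derivations of different queries under different selection
rules. For this purpose we give each resolution step a name that depends on
neither. Throughout this section and the next, a solver of cost at most $s$ is
fixed.

\subsection{Events}

\emph{Addresses} and \emph{events} are defined together. Each occurrence of an
atom in $Q_{\Con}$ is an address $u$, called a \emph{root}, and $\atom(u)$ is
that atom. If $u$ is an address and $c$ is a clause for the predicate of
$\atom(u)$, then $e=(u,c)$ is an \emph{event at $u$}. For each event $e$ we fix
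a variant $H_e\leftarrow B_{e,1},\ldots,B_{e,k}$ of $c$ with variables of its
own. The pairs $(e,j)$ with $1\le j\le k$ are addresses, called the
\emph{children} of $e$, and $\atom(e,j)=B_{e,j}$.

For a finite set $W$ of events, $\Eq(W)$ is the set of equations $\atom(u)=H_e$
for $e=(u,c)\in W$. We call $W$ \emph{consistent} if $\Eq(W)$ has a unifier, and
we then write $\theta_W$ for an mgu.

\begin{definition}
An address $u$ is \emph{ready} at $(\Phi,W)$ if
\begin{itemize}
\item $u$ is a root that belongs to $Q_\Phi$, or a child of an event in $W$, and
\item $W$ is inconsistent, or $\atom(u)\theta_W$ is selectable.
\end{itemize}
The set $W$ is \emph{$\Phi$-closed} if it is consistent and contains an event at
every address that is ready at $(\Phi,W)$.
\end{definition}

Every step of a derivation of $Q_\Phi$ determines an event. Up to renaming, we
may assume that the input clause of the step is the variant fixed for that
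event.

\begin{lemma}\label{lem:events}\
\begin{itemize}
\item[(i)] A ready address remains ready when $\Phi$ or $W$ is enlarged. In
particular, a $\Phi$-closed set is $\Phi'$-closed for every
$\Phi'\subseteq\Phi$.
\item[(ii)] Let $K$ be the set of events of a derivation of $Q_\Phi$. Then $K$
is consistent. Up to renaming, the last query consists of the atoms
$\atom(u)\theta_K$, where $u$ ranges over those roots of $Q_\Phi$ and children
of events in $K$ at which $K$ has no event. If such an atom is selected, an
event $e$ at $u$ yields a resolvent iff $K\cup\{e\}$ is consistent.
\item[(iii)] The set of events of a terminal derivation of $Q_\Phi$ is
$\Phi$-closed.
\end{itemize}

\begin{proof}
If $W\subseteq W'$ are consistent, then $\theta_{W'}$ is an instance of
$\theta_W$. Since instances of selectable atoms are selectable, (i) follows.

Let $\theta$ be an mgu of a set $E$ of equations. Then $E\cup\{A=H\}$ is
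unifiable iff $A\theta$ and $H\theta$ are, and composing $\theta$ with an mgu of
the latter gives an mgu of the former~\cite[Chapter~2]{Apt97}. This yields (ii)
by induction on the length of the derivation, and (iii) follows from (ii).
\end{proof}
\end{lemma}

\subsection{Unification and Monotone Circuits}

The only property of delay conditions that we need, besides closure under
instantiation, is that small monotone circuits can evaluate them. We treat atoms
as terms.

\begin{lemma}\label{lem:unif}
Let $\mathcal{T}$ be a set of terms that is closed under subterms and whose term
graph has size at most $L$. Let $A\in\mathcal{T}$ be an atom whose delay
condition has length at most $L$. The following properties of a set $E$ of
equations between members of $\mathcal{T}$ have monotone circuits of size
$L^{O(1)}$:
\begin{itemize}
\item[(i)] $E$ has no unifier;
\item[(ii)] $E$ has no unifier, or $A\theta$ is selectable for an mgu $\theta$
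of $E$.
\end{itemize}

\begin{proof}
A least fixpoint of $L^{O(1)}$ propositional Horn rules of length $L^{O(1)}$ is
computed by a monotone circuit of size $L^{O(1)}$: apply all rules once for each
proposition. So it suffices to define the properties by such rules.

Let $\approx$ be the least equivalence on $\mathcal{T}$ that contains $E$ and
such that $f(t_1,\ldots,t_k)\approx f(t'_1,\ldots,t'_k)$ implies
$t_i\approx t'_i$ for all $i$. Write $t\to t'$ if
$t\approx f(\ldots,t',\ldots)$. By~\cite{PW78}, $E$ has no unifier iff $\approx$
relates two non-variable terms with different function symbols or $\to$ has a
cycle. This proves (i).

Otherwise an mgu $\theta$ is obtained as follows. Classes that contain only
variables are mapped to distinct variables, and a class that contains
$f(t_1,\ldots,t_k)$ is mapped to $f(t_1\theta,\ldots,t_k\theta)$. By induction
on $t\theta$ we get these descriptions of the four tests.
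\begin{itemize}
\item $t\theta$ is non-variable iff $t\approx t'$ for a non-variable $t'$.
\item $\{t\mid t\theta\text{ is ground}\}$ is the least set that contains $t$
whenever $t\approx f(t_1,\ldots,t_k)$ and it contains all $t_i$.
\item $\{(t,t')\mid t\theta=t'\theta\}$ is the least relation that contains
$\approx$, and that contains $(t,t')$ whenever $t\approx f(t_1,\ldots,t_k)$,
$t'\approx f(t'_1,\ldots,t'_k)$ and it contains all $(t_i,t'_i)$.
\item $t\theta$ and $t'\theta$ are not unifiable iff $E\cup\{t=t'\}$ has no
unifier.
\end{itemize}
Combine the resulting circuits as the delay condition prescribes, and take the
disjunction with the circuit for (i).
\end{proof}
\end{lemma}

\section{From Solvers to Monotone Circuits}\label{sec:circuit}

Let $(Y_a)_{a\in\{0,1\}^N}$ be any family of satisfiable instances. For each $a$
choose a terminal derivation of $Q_{Y_a}$ as in (S2), and let $K_a$ be its set
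of events. Thus $K_a$ is $Y_a$-closed and $|K_a|\le s$. For an event $e$, let
$p_e$ be the probability that $e\in K_a$ for a uniformly random $a$. Then
$\sum_e p_e\le s$. Put
\[
r=\lfloor\log s\rfloor+1,\qquad T=(s(s+1))^r,\qquad \varepsilon=(4sT)^{-3}.
\]
An event is \emph{heavy} if $p_e\ge\varepsilon$, and \emph{light} otherwise. Let
$\Heavy$ be the set of heavy events. We have
\[
|\Heavy|\le s/\varepsilon=2^{O(\log^2 s)}.
\]
A heavy event occurs in some $K_a$, so its clause has size at most $s$. Its
address is a root or a child of a heavy event.

We now define a refutation procedure that disregards light events altogether.
It is an adaptation of iterated look-ahead for propositional
clauses~\cite{Kul99}.

\begin{definition}\label{def:refuted}
Fix an instance $\Phi$. A set $W\subseteq\Heavy$ is \emph{refuted at level $0$}
if it is inconsistent. For a level $k\ge1$ we use three auxiliary notions.
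\begin{itemize}
\item A heavy event $e$ is \emph{excluded} at $W$ if $W\cup\{e\}$ is refuted at
level $k-1$.
\item A heavy event is \emph{forced} at $W$ if its address is ready at
$(\Phi,W)$ and all other heavy events at that address are excluded at $W$.
\item $W$ is \emph{stuck} if it is inconsistent, or if there is an address,
ready at $(\Phi,W)$, at which all heavy events are excluded at $W$. The address
may have no heavy events at all.
\end{itemize}
The set $W$ is \emph{refuted at level $k$} if there is a chain
$W=W_0\subset W_1\subset\cdots\subset W_j$, with $j\ge0$, such that each
$W_{i+1}$ adds one event that is forced at $W_i$, and $W_j$ is stuck.
\end{definition}

\begin{lemma}\label{lem:size}
There is a monotone circuit $C$ of size $2^{O(\log^3 s)}$ that accepts $\Phi$
iff the empty set is refuted at level $r$ for $\Phi$.

\begin{proof}
By Lemma~\ref{lem:events}(i) and induction on $k$, all notions of
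Definition~\ref{def:refuted} are preserved when $\Phi$ or $W$ is enlarged.
Hence $W$ is refuted at level $k\ge1$ iff a stuck set results from $|\Heavy|$
rounds, each of which adds all forced events.

Let $L=s(|\Heavy|+1)$. Only roots and children of heavy events can be ready, and
there are at most $L$ of them. Apply Lemma~\ref{lem:unif} to the subterms of
$Q_{\Con}$ and of the clause variants of the heavy events. It gives circuits of
size $L^{O(1)}$, with inputs $\Phi$ and $W$, for inconsistency and for the
readiness of each address. Each round, and the final test, needs these circuits
and $|\Heavy|$ copies of the circuit for level $k-1$. The size $\sigma_k$ of the
circuit for level $k$ therefore satisfies
\[
\sigma_0\le L^{O(1)},\qquad
\sigma_k\le(|\Heavy|+1)\bigl(|\Heavy|\,\sigma_{k-1}+L^{O(1)}\bigr).
\]
So $\sigma_r\le L^{O(r)}=2^{O(\log^3 s)}$.
\end{proof}
\end{lemma}

\subsection{Modelling Failed Trees}

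We first show that $C$ recognises all unsatisfiable instances. The argument is
the familiar one that a small tree has logarithmic rank~\cite{EH89,BP96}.

\begin{lemma}\label{lem:complete}
Consider a node of a finitely failed SLD-tree for $Q_\Phi$, and let $K$ be the
set of events on the path to it. If $K\subseteq\Heavy$ and the subtree at the
node has fewer than $2^k$ nodes, then $K$ is refuted at level $k$.

\begin{proof}
By induction on the size of the subtree, for all $k$ at once. Note that
$k\ge1$. The address $u$ of the selected atom is ready at $(\Phi,K)$. Let $e$ be
a heavy event at $u$.

If $K\cup\{e\}$ is inconsistent, it is refuted at every level, so $e$ is
excluded. Otherwise, by Lemma~\ref{lem:events}(ii), $e$ leads to a child of the
node. If the subtree at this child has fewer than $2^{k-1}$ nodes, then $e$ is
excluded by the inductive hypothesis. At most one child has $2^{k-1}$ or more
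nodes in its subtree.

So either all heavy events at $u$ are excluded, and $K$ is stuck, or exactly one
of them, say $e$, is not. In the second case $e$ is forced at $K$, and
$K\cup\{e\}$ is refuted at level $k$ by the inductive hypothesis. Hence so is
$K$.
\end{proof}
\end{lemma}

\subsection{Modelling Terminal Derivations}

The circuit may also accept satisfiable instances, because it overlooks light
events. The next lemma says that every such mistake can be blamed on a short
list of light events. It is essential that the length of the list does not
depend on $|\Heavy|$, although a chain may have $|\Heavy|$ steps.

\begin{lemma}\label{lem:list}
Suppose that $W$ is refuted at level $k$ for $\Phi$. Then there is a set
$\Lambda$ of at most $(s(s+1))^k$ light events that meets every $\Phi$-closed
set $K$ with $W\subseteq K$ and $|K|\le s$.

\begin{proof}
By induction on $k$.

\emph{Base}. If $k=0$, no consistent set contains $W$, and we take
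$\Lambda=\emptyset$.

\emph{Induction step}. Take a chain $W_0\subset\cdots\subset W_j$ as in
Definition~\ref{def:refuted}. For $i<j$, let $e_i$ be the event added to $W_i$
and let $u_i$ be its address. If $W_j$ is consistent, let $u_j$ be an address
that makes it stuck.

For each $i\le\min(j,s)$ such that $W_i$ is consistent, call an event $e$ at
$u_i$ an \emph{$i$-alternative} if $W_i\cup\{e\}$ is consistent and, in case
$i<j$, also $e\ne e_i$. The atom $\atom(u_i)\theta_{W_i}$ is selectable, and it
has a common instance with the head of each $i$-alternative. By (S0) there are
at most $s$ such alternatives.

Put each light $i$-alternative into $\Lambda$. A heavy $i$-alternative $e$ is
excluded at $W_i$. For it, put into $\Lambda$ the set that the inductive
hypothesis gives for $W_i\cup\{e\}$ at level $k-1$. Then
$|\Lambda|\le(s+1)\,s\,(s(s+1))^{k-1}$.

Now let $K\supseteq W$ be $\Phi$-closed with $|K|\le s$, and assume that
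$K\cap\Lambda=\emptyset$. Suppose that $W_i\subseteq K$ for some
$i\le\min(j,s)$. Then $W_i$ is consistent, and $u_i$ is ready at $(\Phi,W_i)$
and hence at $(\Phi,K)$. So $K$ contains an event $e$ at $u_i$, and
$W_i\cup\{e\}$ is consistent. If $e$ were an $i$-alternative, light or heavy,
$K$ would meet $\Lambda$. Therefore $i<j$ and $e=e_i$, so that
$W_{i+1}\subseteq K$.

Starting from $W_0\subseteq K$, we conclude that $j>s$ and
$W_{s+1}\subseteq K$. This contradicts $|K|\le s$.
\end{proof}
\end{lemma}

To exploit the list, we give the circuit an instance that is contained in many
of the $Y_a$. For $S\subseteq\{1,\ldots,N\}$, write $a'\sim_S a$ if $a'$ agrees
with $a$ on $S$, and let
\[
Y_{S,a}=\bigcap_{a'\sim_S a}Y_{a'}.
\]
We use the Small-Set Expansion Theorem~\cite[Section~9.5]{OD14} for correlation
$1/2$. Choose $S$ and $a$ uniformly and independently, and then $a'\sim_S a$
uniformly. The theorem says that every set $B\subseteq\{0,1\}^N$ of density
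$\beta$ satisfies
\begin{equation}\label{eq:sse}
\Pr[\,a\in B\text{ and }a'\in B\,]\le\beta^{4/3}.
\end{equation}

\begin{theorem}\label{thm:circuit}
Let a solver of cost at most $s$ and satisfiable instances
$(Y_a)_{a\in\{0,1\}^N}$ be given. There is a monotone circuit $C$ of size
$2^{O(\log^3 s)}$ such that
\begin{itemize}
\item[(i)] $C$ accepts every unsatisfiable instance;
\item[(ii)] $C$ accepts $Y_{S,a}$ with probability at most $1/4$, for uniformly
random $S$ and $a$.
\end{itemize}

\begin{proof}
Take the circuit of Lemma~\ref{lem:size}. Since $s<2^r$, statement (i) follows
from (S1) and Lemma~\ref{lem:complete}, applied to the root of the tree.

For (ii), let $q_e(S,a)$ be the fraction of those $a'\sim_S a$ for which
$e\in K_{a'}$. By (\ref{eq:sse}), applied to $B=\{a\mid e\in K_a\}$, we have
$\mathbb{E}[q_e^2]\le p_e^{4/3}$. Hence
\begin{equation}\label{eq:mean}
\mathbb{E}\Bigl[\sum_{e\text{ light}}q_e^2\Bigr]
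\le\varepsilon^{1/3}\sum_e p_e\le\varepsilon^{1/3}s=\frac1{4T}.
\end{equation}

Suppose that $C$ accepts $Y_{S,a}$. Apply Lemma~\ref{lem:list} with
$\Phi=Y_{S,a}$, $W=\emptyset$ and $k=r$ to get a set $\Lambda$ of at most $T$
light events. For every $a'\sim_S a$ we have $Y_{S,a}\subseteq Y_{a'}$, so
$K_{a'}$ is $Y_{S,a}$-closed by Lemma~\ref{lem:events}(i), and therefore meets
$\Lambda$. Thus $\sum_{e\in\Lambda}q_e(S,a)\ge1$, and the Cauchy--Schwarz
inequality gives
\[
\sum_{e\text{ light}}q_e(S,a)^2\ge\frac1T.
\]
By (\ref{eq:mean}) and Markov's inequality, this has probability at most $1/4$.
\end{proof}
\end{theorem}

\section{Linear Equations}\label{sec:linear}

Exponential lower bounds on monotone circuits for linear equations modulo~2 are
known~\cite{GGKS20,GKRS19}. We need a version that works over every field and
involves only $0/1$ solutions. We obtain it from perfect matchings.

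\subsection{Matchings and Colourings}

Consider the complete bipartite graph with vertices $u_1,\ldots,u_m$ and
$v_1,\ldots,v_m$. A \emph{colouring} $\chi$ gives each vertex the value $0$ or
$1$. Its \emph{excess} is $\sum_i\chi(u_i)-\sum_i\chi(v_i)$, and $\chi$ is
\emph{odd} if its excess is odd. The graph $G_\chi$ consists of the edges whose
ends have the same colour. The following is the Matching Sunflower Lemma of
Cavalar, G\"o\"os, Riazanov, Sofronova and Sokolov~\cite[Lemma~2]{CGRSS25}.

\begin{lemma}\label{lem:sunflower}
There is a constant $\kappa$ such that, for $0<\eta\le1/2$, every family of at
least $(\kappa\ell\log^2(\ell/\eta))^\ell$ matchings of size $\ell$ has a
subfamily $\M$, $|\M|\ge2$, with the following property. For a uniformly random
odd colouring $\chi$, with probability at least $1-\eta$ some $M\in\M$ satisfies
$M\setminus\bigcap\M\subseteq G_\chi$.
\end{lemma}

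The lower bound of~\cite{CGRSS25} is stated for circuits that reject $G_\chi$
for all odd $\chi$. Our circuits are only known to do so for excess~$1$. We
therefore go through their argument, which follows Razborov~\cite{Raz85}, under
this weaker hypothesis.

\begin{lemma}\label{lem:matching}
Let $m$ be sufficiently large and $w=\lfloor m^{1/3}/\log m\rfloor$. A monotone
circuit that accepts every perfect matching, and rejects $G_\chi$ for every
$\chi$ of excess $1$, has size greater than $2^w$.

\begin{proof}
Assume that the size is at most $2^w$. Put $\eta=m^{-5w}$ and
$\rho=\lceil2\kappa w\log^2(2w/\eta)\rceil$. Then $\rho=O(m/\log m)$, so
$\rho\le m/24$. A family of matchings \emph{covers} a graph if the graph
contains one of its members.

We attach a family to each node of the circuit. An input gets the matching that
consists of its edge, and the constants $0$ and $1$ get $\emptyset$ and
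$\{\emptyset\}$. At an $\vee$-gate, take the union of the two families. At an
$\wedge$-gate, take all matchings $M\cup M'$ with $M$ from one family and $M'$
from the other. Next, while there are more than $\rho^\ell$ members of some size
$\ell\ge1$, replace a subfamily $\M$ given by Lemma~\ref{lem:sunflower} with the
single matching $\bigcap\M$. Finally, delete the members with more than $w$
edges. No member ever has more than $2w$ edges, and each replacement shrinks the
family. So there are at most $m^{4w}$ replacements per gate.

A random perfect matching contains a given matching of size $\ell$ with
probability $(m-\ell)!/m!\le(3/m)^\ell$. So it contains one of $\rho^\ell$ such
matchings with probability at most $8^{-\ell}$. Since the circuit accepts it,
the output family covers it unless it contains a member deleted at some gate.
The latter has probability at most $2^w\sum_{\ell>w}8^{-\ell}\le1/7$. The
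non-empty members of the output family cover it with probability at most
$\sum_{\ell\ge1}8^{-\ell}=1/7$. Hence the output family contains the empty
matching, and it covers every graph.

It follows that the circuit can reject $G_\chi$ only if some replacement turns a
family that does not cover $G_\chi$ into one that does. For a random odd $\chi$
this has probability at most $2^wm^{4w}\eta=(2/m)^w<1/(m+1)$. On the other hand,
the excess of a uniform colouring is distributed as a sum of $2m$ fair bits
minus $m$. It has at most $m+1$ odd values, and none is more likely than $1$. So
a random odd $\chi$ has excess $1$ with probability at least $1/(m+1)$, a
contradiction.
\end{proof}
\end{lemma}

\subsection{The Lower Bound}

A \emph{literal} is one of $0$, $1$, $y_i$ and $1-y_i$, where $1\le i\le N$. A
\emph{basic equation} has the form $\ell_1+\ell_2=\ell_3+\ell_4$ with literals
$\ell_1,\ldots,\ell_4$. A \emph{system} is a set of basic equations.

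\begin{lemma}\label{lem:reduction}
Suppose that $\Gamma$ pp-constructs $\Lin(\F)$. There is a map
$\Psi\mapsto\widehat\Psi$ from systems to instances of $\Gamma$ with $O(N^4)$
variables such that $\widehat\Psi$ is satisfiable iff $\Psi$ has a solution in
$\F$. The map is computed by a monotone circuit of size $N^{O(1)}$.

\begin{proof}
Each of the $O(N^4)$ basic equations can be expressed by $O(1)$ constraints of
$\Lin(\F)$ with $O(1)$ auxiliary variables of its own. Replace every variable
with $k$ variables, and every constraint with the pp-definition of
$\mathit{Add}$ or $\mathit{One}$, again using fresh auxiliary variables. Let
$\Theta$ be the union of these gadgets for the equations in $\Psi$. By the two
homomorphisms, $\Theta$ is satisfiable iff $\Psi$ has a solution in $\F$. Each
bit of $\Theta$ is a disjunction of bits of $\Psi$.

It remains to remove the equalities from $\Theta$. Let $\equiv$ be the
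equivalence that they generate. Let $\widehat\Psi$ consist of all
$R(z'_1,\ldots,z'_j)$ such that $R\in\Gamma$, $R(z_1,\ldots,z_j)\in\Theta$ and
$z_i\equiv z'_i$ for all $i$. A solution of $\Theta$ satisfies $\widehat\Psi$.
Conversely, a solution of $\widehat\Psi$ yields one of $\Theta$ if we give each
variable the value of a fixed representative of its class. Transitive closure
has monotone circuits of polynomial size, and hence so has the whole map.
\end{proof}
\end{lemma}

We can now prove the main result.

\begin{theorem}\label{thm:lower}
Suppose that $\Gamma$ pp-constructs $\Lin(\F)$ for some field $\F$, and let
$0<\delta<1/72$. For all sufficiently large $n$, there is no solver for $\Gamma$
and $n$ of cost at most $2^{n^\delta}$.

\begin{proof}
Let a solver of cost at most $s$ be given. Choose $N=\Theta(n^{1/4})$ such that
the instances of Lemma~\ref{lem:reduction} have at most $n$ variables. For
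$a\in\{0,1\}^N$, let $X_a$ be the system of all basic equations that hold at $a$
over the integers. Let $X_{S,a}$ consist of those members of $X_a$ that mention
only variables $y_i$ with $i\in S$. We construct three circuits.

\emph{Rejecting half of the assignments.}
The instances $Y_a=\widehat{X_a}$ are satisfiable. Let $C$ be the circuit that
Theorem~\ref{thm:circuit} gives for them, and put $C_1(\Psi)=C(\widehat\Psi)$.
Then $C_1$ accepts every system that has no solution in $\F$. If $a'\sim_S a$,
then $X_{S,a}\subseteq X_{a'}$. Since the reduction is monotone, this gives
$\widehat{X_{S,a}}\subseteq Y_{S,a}$. So $C_1$ accepts $X_{S,a}$ with
probability at most $1/4$. A random $S$ has at least $N/2$ elements with
probability at least $1/2$. We can therefore fix such an $S$ for which $C_1$
accepts $X_{S,a}$ for at most half of all $a$.

\emph{Rejecting all assignments.}
For $b\in\{0,1\}^N$, let $\Psi^b$ result from $\Psi$ by interchanging $y_i$ and
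$1-y_i$ whenever $b_i=1$. This permutes the basic equations and preserves
solvability in $\F$, and $(X_{S,a})^b=X_{S,a\oplus b}$. Let $C_2(\Psi)$ be the
conjunction of $C_1(\Psi^b)$ over $N+1$ independent random choices of $b$. It
accepts all unsolvable systems, and it accepts a given $X_{S,a}$ with
probability at most $2^{-N-1}$. Hence we can fix the choices so that $C_2$
rejects $X_{S,a}$ for every $a$.

\emph{Passing to matchings.}
Let $m=\lfloor\sqrt N/4\rfloor$. Take two copies of a sorting network with $m+1$
wires and $m(m+1)/2$ comparators. Feed the first with variables
$u_1,\ldots,u_m$ and the constant $0$, and the second with variables
$v_1,\ldots,v_m$ and the constant $1$. For each comparator with inputs $z,z'$,
introduce output variables $t,t'$ and the equation $z+z'=t+t'$. Also equate
corresponding outputs of the two networks. This gives a system $\Sigma$ with at
most $N/2$ variables, which we choose among the $y_i$ with $i\in S$.

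Over any field, $\Sigma$ implies $\sum_iu_i=\sum_iv_i+1$. Conversely, every
colouring of excess $1$ extends to a $0/1$ solution of $\Sigma$ over the
integers, obtained by running the two networks. For a bipartite graph $G$, put
\[
\Psi_G=\Sigma\cup\{u_i+0=v_j+0\mid u_iv_j\in G\},\qquad C_3(G)=C_2(\Psi_G).
\]
If $G$ is a perfect matching, then $\Psi_G$ implies $0=1$, so $C_3$ accepts $G$.
If $\chi$ has excess $1$, then $\Psi_{G_\chi}\subseteq X_{S,a}$ for some $a$, so
$C_3$ rejects $G_\chi$.

The circuit $C_3$ is monotone and has size $2^{O(\log^3 s)}n^{O(1)}$. Since
$m=\Theta(n^{1/8})$, Lemma~\ref{lem:matching} yields
$\log^3 s=\Omega(n^{1/24}/\log n)$, and the statement follows.
\end{proof}
\end{theorem}

\begin{remark}
The theorem applies to $\Lin(\mathbb{Z}_p)$ and to $\Lin(\mathbb{Q})$. We have
not optimised the exponent. If the relations of $\Gamma$ are the basic equations
themselves, Lemma~\ref{lem:reduction} is not needed, and a sorting network with
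$O(m\log^2m)$ comparators gives every $\delta<1/9$.
\end{remark}

\section{Polynomial Solvers}\label{sec:char}

We now determine the finite-domain languages for which delay declarations are
adequate.

\subsection{Sufficiency of Bounded Width}

Local consistency is easily programmed with the simplest declarations.

\begin{lemma}\label{lem:upper}
If $\Gamma$ has bounded width, it has solvers of cost $n^{O(1)}$. They all use
the same finite program, whose delay conditions are conjunctions of
\texttt{nonvar} tests. Their queries can be constructed in polynomial time, and
each of their SLD-trees is a single branch.

\begin{proof}
Take a Datalog program for $\Gamma$ and instantiate it with the names
$x_1,\ldots,x_n$ in all possible ways. This gives $n^{O(1)}$ ground rules.
Introduce a logic variable $\mathtt{F}_\alpha$ for every ground atom $\alpha$.
The program $P$ consists of the facts
\[
\mathtt{on}(1),\qquad\mathtt{stop}(0),\qquad
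\mathtt{rule}_k(\mathtt{X}_1,\ldots,\mathtt{X}_k,1),
\]
where $k$ ranges over the lengths of the rule bodies. We delay \texttt{stop}
until its argument is non-variable, and $\mathtt{rule}_k$ until its first $k$
arguments are. Let $A_\gamma=\mathtt{on}(\mathtt{F}_\gamma)$. The query $I$
consists of $\mathtt{stop}(\mathtt{F}_{\mathit{goal}})$ and of an atom
$\mathtt{rule}_k(\mathtt{F}_{\beta_1},\ldots,\mathtt{F}_{\beta_k},\mathtt{F}_\alpha)$
for each ground rule $\alpha\leftarrow\beta_1,\ldots,\beta_k$.

Each atom has at most one resolvent, and each step shortens the query. A
variable $\mathtt{F}_\alpha$ can only be bound to $1$, and only if $\alpha$ is
derivable from $\Phi$. At the end of a terminal derivation it is bound for every
derivable $\alpha$. The only atom that can fail is $\mathtt{stop}(1)$, which is
selectable and cannot be resolved. Hence a maximal derivation fails if
$\mathit{goal}$ is derivable, and is terminal otherwise.
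\end{proof}
\end{lemma}

\subsection{A Characterisation}

Together with the lower bound, this leaves no intermediate case.

\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a constraint language over a finite domain.
\begin{itemize}
\item[(i)] If $\Gamma$ has bounded width, it has solvers of cost $n^{O(1)}$.
\item[(ii)] Otherwise its solvers have cost $2^{n^{\Omega(1)}}$.
\end{itemize}

\begin{proof}
Statement (i) is Lemma~\ref{lem:upper}. Statement (ii) follows from
Theorems~\ref{thm:bk} and~\ref{thm:lower}.
\end{proof}
\end{theorem}

\section{Delay Declarations and Other Control Mechanisms}\label{sec:other}

In this section, satisfiability for $\Gamma$ is assumed to be decidable in
polynomial time, as it is for $\Lin(\mathbb{Z}_p)$ and $\Lin(\mathbb{Q})$. We
code constraints as ground terms. Let \texttt{sat} be a definite program that
simulates a Turing machine for this problem on a ground list of constraints. Its
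SLD-tree is a single branch of polynomial length, which succeeds iff the list is
satisfiable. Using auxiliary predicates, we can arrange that all its positions
are input positions, and that its heads are linear with variables or flat terms
as arguments. Here a \emph{flat} term is a function symbol applied to distinct
variables.

We recall some notions from~\cite{BERS01}. A step is \emph{input-consuming} if
it does not instantiate the input arguments of the selected atom. A program is
\emph{input-consistent} if the input arguments of each head are linear and are
variables or flat terms. In an \emph{LIC-tree}, the leftmost atom that admits an
input-consuming step is selected, and its input-consuming resolvents are the
children. To tell failure from deadlock we follow~\cite{PRS02}: an atom that
unifies with no head is also eligible for selection, and then fails.

\begin{theorem}\label{thm:impure}
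In each of the following settings there is a finite program, with queries
$Q_\Phi$ formed as in Definition~\ref{def:solver}, such that the tree for
$Q_\Phi$ has $n^{O(1)}$ nodes and is finitely failed iff $\Phi$ is
unsatisfiable:
\begin{itemize}
\item[(i)] definite clauses with \texttt{var/1} and \texttt{nonvar/1}, under the
left-to-right rule;
\item[(ii)] simply-moded, input-consistent programs and simply-moded queries,
with LIC-trees.
\end{itemize}

\begin{proof}
For (i), let $I$ be empty and $A_\gamma=\mathtt{post}(\gamma,\mathtt{S})$, with
the clauses
\begin{verbatim}
   post(C,S)   :- add(C,S,[]).
   add(C,S,Cs) :- var(S),    S = [C|_], sat([C|Cs]).
   add(C,S,Cs) :- nonvar(S), S = [D|T], add(C,T,[D|Cs]).
\end{verbatim}
Each atom walks to the end of the open list \texttt{S}, appends its constraint,
and tests all constraints posted so far. In every call of \texttt{add}, one of
the two clauses fails at once. So the tree has polynomial size, and it fails iff
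$\Phi$ is unsatisfiable.

For (ii), let $A_\gamma=\mathtt{on}(\mathtt{F}_\gamma)$. Enumerate $\Con$ as
$\gamma_1,\gamma_2,\ldots$, and let $I=\mathtt{scan}(t,\mathtt{[\,]})$ with
\[
t=\mathtt{f}(\gamma_1,\mathtt{F}_{\gamma_1},
\mathtt{f}(\gamma_2,\mathtt{F}_{\gamma_2},\ldots\mathtt{nil}\ldots)).
\]
The clauses are
\begin{verbatim}
   on(1).
   scan(nil,Cs)      :- sat(Cs).
   scan(f(C,F,L),Cs) :- look(F,C,L,Cs).
   look(1,C,L,Cs)    :- scan(L,[C|Cs]).
   look(F,C,L,Cs)    :- absent(F), scan(L,Cs).
   absent(0).
\end{verbatim}
The argument of \texttt{on} is an output, and all other positions are inputs. No
clause body has an output position, and the outputs of $Q_\Phi$ are distinct
variables that precede all inputs. So the program and the queries are
simply-moded. The program is clearly input-consistent.

The \texttt{on} atoms are resolved first. If $\gamma\in\Phi$, the call of
\texttt{look} for $\gamma$ has two children, and the second fails at once on
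\texttt{absent(1)}. If $\gamma\notin\Phi$, only the second clause is
input-consuming, and $\mathtt{absent}(\mathtt{F}_\gamma)$ remains suspended
forever. Thus a single branch reaches \texttt{sat}, and it does so with a list
of exactly the constraints in $\Phi$.
\end{proof}
\end{theorem}

\begin{corollary}\label{cor:translation}
There are a simply-moded, input-consistent program and a family of simply-moded
queries, with LIC-trees of size $n^{O(1)}$, such that the following holds. If
the program is replaced with any program with delay declarations, and the atoms
of the queries are translated one by one, then either finite failure is not
preserved or the cost is $2^{n^{\Omega(1)}}$. The same is true of a left-to-right
program with \texttt{var/1} and \texttt{nonvar/1}.

\begin{proof}
Apply Theorems~\ref{thm:impure} and~\ref{thm:lower} to $\Lin(\mathbb{Z}_2)$.
\end{proof}
\end{corollary}

The correspondence in~\cite{BERS01} requires that each input position holds
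either a variable in all heads or a flat term in all heads. The first position
of \texttt{look} violates this. An LIC-tree forgets a clause that is not
applicable at the moment of selection, whereas an SLD-tree has to keep it.
Corollary~\ref{cor:translation} shows that no rewriting of the program can
bridge this difference cheaply.

We close by showing that neither (S1) nor (S2) alone implies a lower bound.

\begin{example}\label{ex:one-sided}
Condition (S2) is met with polynomial cost by \texttt{XOR} without its delay
declaration, since a derivation may guess a solution.

For (S1), keep the queries of Theorem~\ref{thm:impure}(ii), and use the program
\begin{verbatim}
   on(1).
   scan(nil,Cs)      :- sat(Cs).
   scan(f(C,F,L),Cs) :- take(F,C,L,Cs), scan(L,Cs).
   take(F,C,L,Cs)    :- scan(L,[C|Cs]).
   delay take(F,_,_,_) until nonvar(F).
\end{verbatim}
It calls \texttt{sat} on every subset of $\Phi$. If the leftmost selectable atom
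is always selected, the first subset tested is $\Phi$ itself. So every
unsatisfiable instance fails after polynomially many steps, while a satisfiable
one takes at least $2^{|\Phi|}$ steps. In particular, Theorem~\ref{thm:lower}
cannot be obtained from a lower bound on the size of refutations.
\end{example}

\section{Conclusion}\label{sec:concl}

We have determined the power of delay declarations for programming finite-domain
constraint solvers. In polynomial time they achieve what local consistency
achieves, and nothing more. For Gaussian elimination behind a conjunctive
interface, no definite program and no selection rule respecting such
declarations is efficient, although three extra clauses with instantiation tests
are. The obstacle lies in gathering the constraints and not in computing with
them, since the lower bound allows any function on ground terms as a built-in.

The closest earlier work concerns fixed propositional encodings. Bessiere,
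Katsirelos, Narodytska and Walsh~\cite{BKNW09} showed that a propagator has a
small decomposition into clauses iff it has a small monotone circuit. Gwynne and
Kullmann~\cite{GK14} deduced that systems of parity constraints have no
polynomial encoding of this kind, even with a fixed level of look-ahead.
Monotone circuits had been used before to bound the power of
Datalog~\cite{ACY95,FV98}. In all these settings a polynomial set of ground
clauses is available in advance. Function symbols and recursion remove this
assumption, and Example~\ref{ex:one-sided} shows that the removal matters.
Lemma~\ref{lem:list} and Theorem~\ref{thm:circuit} are what is new here. The
circuit lower bound in Lemma~\ref{lem:matching} is essentially that
of~\cite{CGRSS25}, and the algebraic half of the dichotomy is due to Barto and
Kozik~\cite{BK14}. Our closed sets of events are close in spirit to the
closure-operator semantics of Falaschi \emph{et al.}~\cite{FGMP97}.

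The cost of purity has mostly been studied for destructive assignment.
Pippenger~\cite{Pip97} proved a tight logarithmic gap for on-line symbolic
computations in Lisp. McGeer and Despain~\cite{MD87} argued that pure Prolog
needs such an extension for certain algorithms, and showed how to obtain it with
\texttt{var}. We know of no earlier superpolynomial separation between logic
programs with delay declarations and programs with instantiation tests.

Our proof uses the tree shape of SLD-resolution. We do not know whether the
dichotomy survives tabling or the learning of failed subgoals, which turn
failed trees into graphs. The best exponent in Theorem~\ref{thm:lower} is also
open.

\end{document}
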